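\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dSets}{\mathbf{dSets}}
\newcommand{\POp}{\mathbf{POp}}
\newcommand{\DOp}{\mathrm{DOp}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\PSh}{\mathcal{P}(\mathbf{\Omega})}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\holim}{holim}

\title{A direct Quillen equivalence between dendroidal sets\\ and Lurie's preoperads}
\author{Claude}
\date{Autonomous unpublished manuscript}

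\begin{document}
\maketitle

\begin{abstract}
We prove that the twisted arrow construction is a left Quillen equivalence from dendroidal sets to Lurie's $\infty$-preoperads. Constants are allowed and no intermediate category is needed. There is no left Quillen equivalence in the other direction. We also show that, after one barycentric subdivision, the dendrification functor of Heuts, Hinich and Moerdijk becomes a left Quillen equivalence from all preoperads to marked dendroidal sets. It carries Lurie's tensor product to the point-set tensor product of dendroidal sets up to natural weak equivalence, although the latter is not homotopy invariant in the presence of constants.
\end{abstract}

\tableofcontents

\section{Introduction}

Two combinatorial models for $\infty$-operads are in common use. Lurie \cite{HA} describes an operad by its category of operators. This leads to a model category $\POp$ of \emph{preoperads}, which are marked simplicial sets over the nerve of the category $\F$ of finite sets and partial maps. Moerdijk and Weiss \cite{MW} describe an operad by the trees along which its operations can be composed. This leads to the category $\dSets$ of \emph{dendroidal sets}, with the model structure of Cisinski and Moerdijk \cite{CM1}. In the introduction to Chapter 2 of \cite{HA}, Lurie predicts a Quillen equivalence between these two model categories. The purpose of this paper is to exhibit one and to determine how it behaves on tensor products.

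The first comparison is due to Heuts, Hinich and Moerdijk \cite{HHM}. They attach a forest $\omega(A)$ to each simplex $A$ of $N\F$ and use it to build a zig-zag of Quillen equivalences, which passes through marked forest sets and marked dendroidal sets. They also prove that their dendrification functor $\omega_!$ respects tensor products up to weak equivalence. Both results concern operads without constants, and the authors remark that a direct comparison seems out of reach. The restriction is essential for their method. With constants, $\omega_!$ does not preserve cofibrations \cite[Section 5.2]{HHM}, and the tensor product of dendroidal sets violates the pushout-product axiom \cite{CM3}.

Later work removed the restriction by passing to $\infty$-categories. Barwick \cite{Bar} compared Lurie's model with complete Segal operads, and Chu, Haugseng and Heuts \cite{CHH} compared those with complete dendroidal Segal spaces. Hinich and Moerdijk \cite{HM} then gave a direct equivalence of symmetric monoidal $\infty$-categories. General results on presentations and resolutions \cite{Dug} turn such equivalences into Quillen equivalences, but offer little control over the resulting functors. To our knowledge no explicit one-step Quillen equivalence has been given, even without constants, and the point-set comparison of tensor products in \cite{HHM} has not been extended to operads with constants.

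Our starting point is that the forest $\omega(A)$ can be completed to a single tree $\tau(A)$ by adding a trunk. Restriction along $\tau$ is a functor $\Tw\colon\dSets\to\POp$. Because $\tau(A)$ is connected, this functor preserves colimits as well as monomorphisms. Its underlying simplicial set is, up to variance, the twisted arrow construction of Burkin \cite[Appendix C]{Bur}; the version for simplicial operads is due to Hoang \cite{Hoa}. What we add is a marking, and the proof that with this marking $\Tw$ is a left Quillen equivalence.

One would like to have a single Quillen equivalence which is also monoidal on all cofibrant objects. We show that between $\dSets$ and $\POp$ this is impossible, in either direction. It becomes possible once $\dSets$ is replaced by the category $\dSets^+$ of marked dendroidal sets. The functor which achieves it is $L=\omega_!\circ\sd$, where $\sd$ is barycentric subdivision. Altogether we obtain a triangle of left Quillen equivalences whose derived functors commute:
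\[
\xymatrix@C=30pt{
\dSets \ar[rr]^{\Tw}\ar[dr]_{(-)^\flat} && \POp \ar[dl]^{L} \\
& \dSets^+ &
}
\]
The lower two sides extend the main theorem of \cite{HHM}, together with its statement on tensor products, to all operads. The top side removes the zig-zag.

We use the equivalence of $\infty$-categories of \cite{HM} as an input, but not its monoidal refinement. We treat binary tensor products only and do not discuss higher associativity constraints. The results are stated in Section \ref{sec:main}. Section \ref{sec:tw} studies $\Tw$, Section \ref{sec:trees} the tensor product of two trees, and Section \ref{sec:L} the functor $L$. Section \ref{sec:further} treats the monoidal properties of $\Tw$ and the two obstructions.

\section{The two models}

In this section we fix notation, recall the results on which we rely, and state our own. Operads are symmetric and coloured, and may have nullary operations.

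\subsection{Preoperads}

Let $\F$ be the category of the sets $\langle n\rangle=\{1,\dots,n\}$, $n\geq 0$, and partial maps. A map is \emph{inert} if every element of its target has exactly one preimage. Let $N\F^\natural$ be the nerve of $\F$ with the inert maps marked, and put $\POp=\mathbf{sSets}^+/N\F^\natural$. We write a simplex of $N\F$ as $A=(A_0\to\dots\to A_n)$ and use the same letter for the corresponding preoperad $(\Delta^n)^\flat\to N\F^\natural$. For a preoperad $X$, we write $X^\flat$ for $X$ with only its degenerate edges marked.

Throughout, $p\colon\cO\to N\F$ denotes an arbitrary $\infty$-operad in the sense of Lurie, and
\[
M(X)=M_{\cO}(X)=\Map^\sharp(X,\cO^\natural).
\]
This is the largest Kan complex in the $\infty$-category of those maps $X\to\cO$ over $N\F$ which send marked edges to inert edges. It is a union of components of $M(X^\flat)$. In the model structure of \cite[2.1.4.6]{HA} the cofibrations are the monomorphisms, and the weak equivalences are the maps inducing an equivalence on $M_{\cO}$ for every $\cO$.

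The tensor product $X\odot Y$ is $X\times Y$, mapping to $N\F$ through the functor $\wedge\colon\F\times\F\to\F$ given by the product of sets. It makes $\POp$ a monoidal model category \cite[2.2.5.7]{HA}, so it preserves weak equivalences in each variable.

By \emph{skeletal induction} we mean the following standard argument. Consider two contravariant functors to spaces, both taking coproducts, pushouts along cofibrations and unions of chains of cofibrations to homotopy limits. A natural map between them is an equivalence on all cofibrant objects if it is one on representables, including the marked $1$-simplices when there are markings.

\begin{lemma}\label{lem:descent}
Let $(X_i)$ be a small diagram in $\POp$ with a cocone to $X$. Suppose that for each simplex of $X$ the category of its lifts to the $X_i$ is weakly contractible, and that each marked edge of $X$ lifts to a marked edge of some $X_i$. Then $M(X)\to\holim M(X_i)$ is an equivalence.
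\end{lemma}
\begin{proof}
The assignment $A\mapsto M(A)$ is a presheaf of spaces on $\mathbf{\Delta}/N\F$. By skeletal induction, $M(X^\flat)$ is the space of maps to it from the discrete presheaf $X$. The first hypothesis says that $X$ is the colimit of the $X_i$ in presheaves of spaces. Hence $M(X^\flat)\simeq\holim M(X_i^\flat)$. By the second hypothesis, the components forming $M(X)$ correspond to those forming $\holim M(X_i)$.
\end{proof}

\subsection{Dendroidal sets}\label{sec:dsets}

We write $\mathbf{\Omega}$ for the category of trees, $\Omega(T)$ for the operad generated by a tree $T$, and $T$ also for the dendroidal set it represents. Trees may have stumps. As usual $\eta$ is the tree with one edge and $C_n$ is the corolla with $n$ leaves. We write $e\leq e'$, and say that $e'$ lies \emph{above} $e$, if $e$ is on the path from $e'$ to the root. A \emph{subtree} is an iterated outer face, possibly a single edge. A \emph{forest} is a finite, possibly empty, coproduct of trees in $\dSets$, and $\mathbf{\Phi}\subset\dSets$ is the full subcategory of forests. This is the category of forests of \cite{HM}, not that of \cite{HHM}.

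Let $\PSh$ be the $\infty$-category of presheaves of spaces on $\mathbf{\Omega}$, with mapping spaces $\Map$, and let $\DOp\subset\PSh$ consist of the complete dendroidal Segal spaces. We regard dendroidal sets as discrete objects of $\PSh$. Their coproducts, unions of chains and pushouts along monomorphisms are then colimits in $\PSh$.

The cofibrations of $\dSets$ are the normal monomorphisms. By \cite[Section 6]{CM2}, a map of normal dendroidal sets is a weak equivalence precisely if it induces an equivalence on $\Map(-,E)$ for all $E\in\DOp$, and this identifies the $\infty$-category underlying $\dSets$ with $\DOp$. The criterion in fact holds for all maps. Indeed, let $D'\to D$ be a normalization. In $\PSh$ it is the colimit, over all trees $T\to D$, of the maps $T\times_D D'\to T$, and these are trivial fibrations between normal objects.

A \emph{marked} dendroidal set has a distinguished set of $1$-corollas containing the degenerate ones. We identify a dendroidal set with its minimal marking, and write $D^\flat$ for the dendroidal set underlying a marked one. For marked $D$, let $\Map(D,E)\subseteq\Map(D^\flat,E)$ be the union of the components on which the marked $1$-corollas go to equivalences. By \cite[Section 4.5]{HHM}, the category $\dSets^+$ has a model structure in which the cofibrations are the normal monomorphisms and the weak equivalences are detected by these spaces, and $(-)^\flat\colon\dSets\to\dSets^+$ is a left Quillen equivalence.

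The tensor product of dendroidal sets preserves colimits in each variable. On trees it is $S\otimes T=N_d(\Omega(S)\otimes\Omega(T))$, the nerve of the Boardman--Vogt tensor product. The operad $\Omega(S)\otimes\Omega(T)$ is \emph{thin}: an operation is determined by its inputs and its output \cite[Section 3.4]{HHM}. For marked objects one marks the $1$-corollas $f\otimes g$ with $f$ and $g$ marked, where $f\otimes g$ is the diagonal of $C_1\otimes C_1$. A dendroidal set is \emph{open} if no tree with a stump maps to it. We will use the following fact from \cite{CM3}.
\begin{itemize}
\item[($*$)] The pushout-product of two normal monomorphisms is a normal monomorphism if both codomains are open, or if one of them is a simplicial set.
\end{itemize}

\subsection{The forest of a simplex}

Let $A=(A_0\to\dots\to A_n)$ be a simplex of $N\F$. The edges of the forest $\omega(A)$ are the pairs $(i,a)$ with $a\in A_i$. For $i>0$ there is a vertex on top of $(i,a)$, whose inputs are the $(i-1,b)$ with $b\mapsto a$. The leaves are thus the edges $(0,a)$. The functor $\omega$ induces an adjunction
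\[
\omega_!\colon\POp\rightleftarrows\dSets^+\colon\omega^*.
\]
The simplices of $\omega^*D$ over $A$ are the maps $\omega(A)\to D$. An edge over an inert map $A_0\to A_1$ determines a $1$-corolla of $D$ for each element of $A_1$. We call these its \emph{components}, and the edge is marked if they all are. Correspondingly, the marked $1$-corollas of $\omega_!X$ are the components of the marked edges of $X$.

For an operad $P$ in sets, the simplicial set $\omega^*N_dP$ is the nerve of its category of operators $\mathrm{cat}(P)$. For a forest $F$, the preoperad $\omega^*F$ is the Lurie $\infty$-operad of the operad generated by $F$, with its inert edges marked. We can now state the results of Hinich and Moerdijk that we need.

\begin{theorem}[{\cite[Theorem 3.1.4, Section 3.2, Proposition 3.4.1]{HM}}]\label{thm:HM}
\leavevmode
\begin{itemize}
\item[(i)] The presheaf $\delta\cO\colon F\mapsto M_{\cO}(\omega^*F)$ on $\mathbf{\Phi}$ takes finite coproducts to products, and its restriction to $\mathbf{\Omega}$ lies in $\DOp$. The functor $\delta$ is an equivalence from the $\infty$-category of Lurie $\infty$-operads to $\DOp$.
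\item[(ii)] For every simplex $A$ of $N\F$, the unit $A\to\omega^*\omega(A)$ is a weak equivalence.
\end{itemize}
\end{theorem}

\subsection{Main results}\label{sec:main}

The functor $\Tw$ is defined in Section \ref{sec:twdef} and the functor $\sd$ in Section \ref{sec:sd}.

\begin{theorem}\label{thm:A}
The functor $\Tw\colon\dSets\to\POp$ is a left Quillen equivalence. It preserves and reflects weak equivalences between arbitrary dendroidal sets, normal or not.
\end{theorem}

\begin{theorem}\label{thm:B}
The functor $L=\omega_!\circ\sd\colon\POp\to\dSets^+$ is a left Quillen equivalence. For all preoperads $X$ and $Y$ there is a natural weak equivalence between cofibrant objects
\[
L(X\odot Y)\longrightarrow LX\otimes LY.
\]
\end{theorem}

The functor $\Tw$ is also compatible with tensor products, on a class of objects that represents all $\infty$-operads.

\begin{theorem}\label{thm:C}
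There is a natural map $\mu\colon\Tw X\odot\Tw Y\to\Tw(X\otimes Y)$. It is a weak equivalence in each of the following cases:
\begin{itemize}
\item[(i)] $X$ and $Y$ are forests;
\item[(ii)] $X$ and $Y$ are normal, and both are open or one is a simplicial set;
\item[(iii)] $X$ and $Y$ are values of a certain functor $Q\colon\dSets\to\dSets$, where $QD$ is normal and weakly equivalent to $D$ for every $D$.
\end{itemize}
\end{theorem}

Finally, the direction of Theorem \ref{thm:A}, the markings in Theorem \ref{thm:B} and the need for hypotheses in Theorem \ref{thm:C} are all forced.

\begin{proposition}\label{prop:nogo}
\leavevmode
\begin{itemize}
\item[(i)] There is no left Quillen equivalence $\POp\to\dSets$.
\item[(ii)] There is no left Quillen equivalence $G\colon\dSets\to\POp$ for which $GX\odot GY$ and $G(X\otimes Y)$ are naturally weakly equivalent for all normal $X$ and $Y$.
\end{itemize}
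\end{proposition}

\section{The twisted arrow functor}\label{sec:tw}

We define $\Tw$ and a natural map $\Tw\to\omega^*$. We show that this map is a weak equivalence, first for forests and then in general, and deduce Theorem \ref{thm:A}.

\subsection{The functor $\tau$}\label{sec:twdef}

Let $A=(A_0\to\dots\to A_n)$. The tree $\tau(A)$ is obtained from $\omega(A)$ by adding edges $r_0,\dots,r_n$, with $r_0$ as the root, and a vertex on top of each $r_i$. For $i<n$ the inputs of this vertex are $r_{i+1}$ and the edges $(i,a)$ at which $A_i\to A_{i+1}$ is undefined. For $i=n$ they are all the edges $(n,a)$. The leaves of $\tau(A)$ are those of $\omega(A)$.

For each $i$ there is a subtree of $\tau(A)$ with root $r_i$ and leaves $(i,a)$, $a\in A_i$. For $i\leq j$, cutting off its part above $r_j$ leaves a subtree whose leaves are $r_j$ and the $(i,a)$ at which $A_i\to A_j$ is undefined. Hence a monotone map $\phi\colon[k]\to[n]$ induces a map $\tau(\phi^*A)\to\tau(A)$, given by $(i,a)\mapsto(\phi(i),a)$ and $r_i\mapsto r_{\phi(i)}$. We obtain a functor $\tau\colon\mathbf{\Delta}/N\F\to\mathbf{\Omega}$ with a natural map $\omega(A)\to\tau(A)$.

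If $A$ is an inert $1$-simplex, all vertices of $\omega(A)$ are unary. Let $\tau(A)\to\tau^\circ(A)$ be the degeneracy collapsing them.

\begin{definition}
For a dendroidal set $D$, the simplices of the preoperad $\Tw D$ over $A$ are the maps $\tau(A)\to D$. An edge is marked if $A$ is inert and the map factors through $\tau^\circ(A)$.
\end{definition}

Thus a vertex of $\Tw D$ is an operation of $D$, lying over its arity. An edge from $f$ to $g$ is a factorization $f=h\circ g\circ(k_1,\dots,k_n)$, and it is marked if the $k_j$ are identities. Both the simplices and the marked edges are given by evaluating $D$ at trees. Therefore $\Tw$ preserves colimits and monomorphisms. In particular it has a right adjoint. Restriction along $\omega(A)\to\tau(A)$ gives a natural map of preoperads
\[
\pi\colon\Tw D\longrightarrow\omega^*D.
\]

\subsection{Twisted arrows in a tree}

For a tree $T$, let $\cS(T)$ be the following category. Its objects are the subtrees of $T$, each with a numbering of its leaves. There is one arrow $S\to S'$ if $S\supseteq S'$, and none otherwise. It lies over the partial map sending a leaf $a$ of $S$ to the leaf of $S'$ below or equal to $a$, if there is one. Call the arrow marked if every leaf of $S'$ is a leaf of $S$.

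\begin{lemma}
The preoperad $\Tw T$ is the nerve of $\cS(T)$.
\end{lemma}
\begin{proof}
Operations of $\Omega(T)$ are the same as subtrees with numbered leaves. A map $\tau(A)\to T$ therefore gives subtrees $S_0\supseteq\dots\supseteq S_n$, where $S_i$ has root the image of $r_i$ and leaves numbered by $A_i$. Conversely, such a chain determines $A$ and the map on edges. The vertices of $\tau(A)$ are sent to $S_n$ and to the pieces of $S_i$ lying below the root of $S_{i+1}$ and above its leaves. An edge is marked when the latter pieces are single edges.
\end{proof}

We will use relative limits in $\cO$. Suppose that inert maps $\langle n\rangle\to\langle n_i\rangle$ have domains of definition which partition $\langle n\rangle$. The axioms of an $\infty$-operad give the following.
\begin{itemize}
\item[(P)] Any family $x_i\in\cO_{\langle n_i\rangle}$ extends to a cone of inert edges $x\to x_i$ over these maps. A cone over these maps is a $p$-limit if and only if it consists of inert edges.
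\end{itemize}
Recall also that neither the existence of a $p$-limit nor the property of being one changes when a diagram is restricted along an initial functor, or to a full subcategory from which it is a $p$-right Kan extension \cite[4.3.1.7, 4.3.1.8, 4.3.2.7]{HTT}.

\begin{proposition}\label{prop:segal}
The functor $\Tw$ sends the Segal core inclusion $\mathrm{Sc}(T)\to T$ to a trivial cofibration.
\end{proposition}
\begin{proof}
The preoperad $\Tw\mathrm{Sc}(T)$ is the nerve of the full subcategory of $\cS(T)$ on the subtrees with at most one vertex. Adjoin the other subtrees $S$ in order of size. Each step is a pushout of the inclusion of the proper subtrees into $\cS(S)$. So it suffices to show the following: if $T$ has at least two vertices and $\cS'\subset\cS(T)$ consists of the proper subtrees, then $N\cS'\to N\cS(T)$ is a weak equivalence.

Let $r$ be the root edge and let $e_1,\dots,e_k$ be the inputs of the root vertex. For a subtree $S$ containing the root vertex, let $S_i$ be its part above $e_i$. The arrows $S\to S_i$ are marked, and the leaves of the $S_i$ partition those of $S$. Consider the full subcategories
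\[
\{T_1,\dots,T_k\}\subseteq\cS^+\subseteq\cS''\subseteq\cS',
\]
where $\cS''$ omits the subtree $\{r\}$ and $\cS^+$ omits all subtrees containing $r$. Let $f\colon N\cS'\to\cO^\natural$ be a map of preoperads. We observe:
\begin{itemize}
\item[-] The inclusion $\cS''\subseteq\cS'$ is initial. Indeed, among the objects of $\cS''$ mapping to $\{r\}$, the root corolla is terminal. It is a proper subtree because $T$ has at least two vertices.
\item[-] The diagram $f|\cS''$ is a $p$-right Kan extension of $f|\cS^+$. Indeed, for $S\in\cS''$ not in $\cS^+$, the category $\cS^+_{S/}$ is the disjoint union of the $\cS(S_i)$. These have initial objects $S_i$, and the cone $f(S)\to f(S_i)$ is a $p$-limit by (P).
\item[-] The inclusion $\{T_1,\dots,T_k\}\subseteq\cS^+$ is initial, for the same reason.
\end{itemize}
By (P) it follows that $f$ has a $p$-right Kan extension to $\cS(T)$, and that an extension $\bar f$ over $N\F$ is such a Kan extension precisely if the edges $\bar f(T)\to f(T_i)$ are inert. A marked arrow from $T$ to a proper subtree factors as some $T\to T_i$ followed by a marked arrow of $\cS'$. So the Kan extensions are exactly the extensions which preserve the marking. By \cite[4.3.2.15]{HTT}, the restriction map $M(N\cS(T))\to M(N\cS')$ is an equivalence.
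\end{proof}

\begin{proposition}\label{prop:forest}
For every forest $F$, the map $\pi\colon\Tw F\to\omega^*F$ is a weak equivalence.
\end{proposition}
\begin{proof}
Consider the map $M(\omega^*F)\to M(\Tw F)$ of presheaves on $\mathbf{\Phi}$. Both take finite coproducts to products and satisfy the Segal condition, by Theorem \ref{thm:HM}(i) and Proposition \ref{prop:segal}. So we may assume that $F$ is $\eta$ or a corolla. We have $\Tw\eta=\langle1\rangle$, so the first case is an instance of Theorem \ref{thm:HM}(ii).

Let $A$ be the everywhere defined map $\langle n\rangle\to\langle1\rangle$, so that $\omega(A)=C_n$. The arrow from $C_n$ to its root edge defines a map $A\to\Tw C_n$, whose composite with $\pi$ is the unit. By Theorem \ref{thm:HM}(ii) it suffices to show that $A\to\Tw C_n$ is a weak equivalence. Let $K\subseteq\Tw C_n$ be the nerve of the skeleton which uses only the given numbering of $C_n$. It is obtained from $A$ by attaching $n$ marked edges at their sources. So $A\to K$ is a composite of pushouts of trivial cofibrations $\{0\}\to(\Delta^1)^\sharp$ \cite[B.1.1]{HA}. The inclusion $K\to\Tw C_n$ is an equivalence of categories, and every marked edge of $\Tw C_n$ is a marked edge of $K$ up to isomorphism. Since $p$ is a categorical fibration, $M(\Tw C_n)\simeq M(K)$.
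\end{proof}

\subsection{Proof of the equivalence}

\begin{proposition}\label{prop:adj}
For every dendroidal set $D$ the map $\pi\colon\Tw D\to\omega^*D$ is a weak equivalence. Moreover, naturally in $D$ and $\cO$,
\[
M_{\cO}(\Tw D)\simeq M_{\cO}(\omega^*D)\simeq\Map(D,\delta\cO).
\]
\end{proposition}
\begin{proof}
Consider the diagram of all forests $F\to D$. If $G$ is a forest, the category of factorizations of a given map $G\to D$ through these has an initial object. Taking $G=\tau(A)$ and $G=\omega(A)$, we see that the first hypothesis of Lemma \ref{lem:descent} holds for the cocones $\Tw F\to\Tw D$ and $\omega^*F\to\omega^*D$. The second holds as well: a marked edge factors through $\tau^\circ(A)$ in the first case and through a coproduct of copies of $\eta$ in the second. Taking $G$ to be a tree shows that $D$ is the colimit of the $F$ in $\PSh$. The three spaces in the statement are therefore the homotopy limits of $M(\Tw F)$, $M(\omega^*F)$ and $\Map(F,\delta\cO)$. These agree by Proposition \ref{prop:forest} and Theorem \ref{thm:HM}(i).
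\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Every object of $\DOp$ is equivalent to some $\delta\cO$. So Proposition \ref{prop:adj} and the criterion of Section \ref{sec:dsets} show that $\Tw$ preserves and reflects all weak equivalences. It is a left adjoint preserving monomorphisms, hence a left Quillen functor. By the same proposition its derived functor is left adjoint to the equivalence $\delta$, and so is an equivalence.
\end{proof}

For later use we extend the statement about $\omega^*$ to marked objects. A $1$-corolla of $D$ is the same as an edge of $\omega^*D$ over $\langle1\rangle$.

\begin{lemma}\label{lem:components}
Let $D$ be a dendroidal set, $g\colon\omega^*D\to\cO^\natural$ a map of preoperads, and $f$ an edge of $\omega^*D$ over an inert map. Then $g(f)$ is inert if and only if $g$ sends all components of $f$ to equivalences.
\end{lemma}
\begin{proof}
Let $f\colon x\to y$ lie over $\phi\colon\langle m\rangle\to\langle n\rangle$ and have components $f_j\colon x_j\to y_j$. For each $j$ there is a square in $\omega^*D$ with sides $f$, $f_j$ and marked edges $x\to x_j$, $y\to y_j$. To see this, one may take $D=\omega(\phi)$, where it is a commutative square in a category of operators. Hence $g(f_j)$ is the $j$th component of the induced map $\phi_!g(x)\to g(y)$ in $\cO_{\langle n\rangle}\simeq\cO_{\langle1\rangle}^{\,n}$. That map is an equivalence exactly when $g(f)$ is inert.
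\end{proof}

\begin{proposition}\label{prop:marked}
For every marked dendroidal set $D$ we have $M_{\cO}(\omega^*D)\simeq\Map(D,\delta\cO)$, naturally in $D$. The functor $\omega^*\colon\dSets^+\to\POp$ preserves and reflects weak equivalences and induces an equivalence of homotopy categories.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:components}, $M(\omega^*D)$ consists of the components of $M(\omega^*(D^\flat))$ on which the marked $1$-corollas go to equivalences of $\cO_{\langle1\rangle}$. Under Proposition \ref{prop:adj} these form $\Map(D,\delta\cO)$. Indeed, by naturality this can be checked for $D=C_1$, where both conditions describe the essential image of the degeneracy $\delta\cO(\eta)\to\delta\cO(C_1)$. It follows that $\omega^*$ preserves and reflects weak equivalences. Its composite with the equivalence $(-)^\flat\colon\dSets\to\dSets^+$ is weakly equivalent to $\Tw$, which gives the last assertion.
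\end{proof}

\begin{example}
For every operad $P$ in sets, Propositions \ref{prop:adj} and \ref{prop:marked} show that $\Tw N_dP\to N\mathrm{cat}(P)^\natural$ is a weak equivalence. For the associative operad the twisted arrow category is equivalent to $\mathbf{\Delta}^{\mathrm{op}}$ \cite{Hoa}, and this map is the functor $\mathrm{Cut}$ of \cite[Section 4.1.2]{HA}.
\end{example}

\section{Tensor products of trees}\label{sec:trees}

We show that the tensor product of two forests has the correct homotopy type, also when there are stumps. This fact belongs to the monoidal comparison of \cite[Section 5]{HM}. We give a direct proof, based on a description of the operations which we will need again in Section \ref{sec:L}.

\subsection{Operations in a tensor product}

Let $S$ and $T$ be trees. For a colour $c=(s,t)$ of $\Omega(S)\otimes\Omega(T)$, let $[c]$ be the set of pairs $(s',t')$ with $s'\geq s$ and $t'\geq t$. Two such sets are disjoint precisely if their first coordinates or their second coordinates are incomparable. Call a colour \emph{extreme} if both its coordinates are leaves.

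\begin{lemma}\label{lem:ops}
There is an operation $(c_1,\dots,c_k)\to c$ in $\Omega(S)\otimes\Omega(T)$ if and only if the $[c_i]$ are pairwise disjoint subsets of $[c]$ which cover the extreme elements of $[c]$.
\end{lemma}
\begin{proof}
The condition holds for the generating operations and is stable under composition. For the converse we use induction on the size of $[c]$. Write $c=(s,t)$ and $c_i=(s_i,t_i)$. If $k=0$, then one of $s,t$ has no leaf above it, which gives a nullary operation. If some $c_i$ equals $c$, then $k=1$ and we take the identity. Otherwise we cannot have both $s_i=s$ and $t_j=t$, for then $i\neq j$ and $(s_j,t_i)\in[c_i]\cap[c_j]$. So by symmetry assume $s_i>s$ for all $i$. Let $s^1,\dots,s^q$ be the inputs of the vertex on top of $s$. Each $[c_i]$ lies in exactly one $[(s^l,t)]$. Apply the inductive hypothesis to the colours $(s^l,t)$ and compose with the generator $((s^1,t),\dots,(s^q,t))\to(s,t)$.
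\end{proof}

The lemma holds as stated for forests. It shows that incomparable edges of a dendrex of $S\otimes T$ have different colours. Hence $S\otimes T$ is normal, and its nondegenerate dendrices are injective on edges.

For $n$-simplices $A$ and $B$ of $N\F$, let $A\wedge B$ be the $n$-simplex with vertices $A_i\times B_i$. The formulas $(i,(a,b))\mapsto((i,a),(i,b))$ and $r_i\mapsto(r_i,r_i)$ define compatible natural maps
\[
\omega(A\wedge B)\longrightarrow\omega(A)\otimes\omega(B),\qquad
\tau(A\wedge B)\longrightarrow\tau(A)\otimes\tau(B).
\]
To see this, apply Lemma \ref{lem:ops} at each vertex. For instance, for $i<n$ an extreme colour above $(r_i,r_i)$ lies above a unique $((i,a),(i,b))$. Either $(a,b)$ has no image in $A_{i+1}\times B_{i+1}$, or that colour lies above $(r_{i+1},r_{i+1})$. If $A$ and $B$ are inert $1$-simplices, the second map induces $\tau^\circ(A\wedge B)\to\tau^\circ(A)\otimes\tau^\circ(B)$. For dendroidal sets $X$ and $Y$ we thus obtain a commutative square of preoperads
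\begin{equation}\label{eq:mu}
\vcenter{\xymatrix{
\Tw X\odot\Tw Y\ar[r]^-{\mu}\ar[d]_{\pi\odot\pi} & \Tw(X\otimes Y)\ar[d]^{\pi}\\
\omega^*X\odot\omega^*Y\ar[r]^-{\chi} & \omega^*(X\otimes Y).
}}
\end{equation}
The map $\chi$ is also defined for marked $X$ and $Y$, because the components of $\chi(f,g)$ are the tensor products of the components of $f$ with those of $g$.

\subsection{Grafting}

\begin{proposition}\label{prop:graft}
Let $S$ be obtained by grafting a tree $S_2$ onto a leaf $e$ of a tree $S_1$. For every tree $T$ the map
\[
(S_1\otimes T)\cup_{e\otimes T}(S_2\otimes T)\longrightarrow S\otimes T
\]
is inner anodyne.
\end{proposition}
\begin{proof}
By thinness, $S_1\otimes T$ and $S_2\otimes T$ are subobjects of $S\otimes T$. They meet in $e\otimes T$, so the domain is their union. All dendrices below are nondegenerate and taken up to isomorphism. Call a colour $(s,t)$ \emph{low} if $s<e$ and \emph{high} if $s\geq e$. It may be neither.

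\emph{Step 1: factoring a vertex.} Let $v$ be an operation with low output $(s,t)$ and inputs $c_i=(s_i,t_i)$. Consider the edges $u\geq t$ which are incomparable with $t_i$ for every low input $c_i$, and let $U_v$ be the set of minimal ones. If $c_i$ is high, then $t_i$ is such an edge by disjointness, so it lies above exactly one $u\in U_v$. A leaf $l\geq t$ of $T$ lies either above an element of $U_v$ or above $t_i$ for a low $c_i$, but not both. By Lemma \ref{lem:ops}, $v$ is therefore the composite of
\begin{itemize}
\item[-] an operation $v'$ in $S_1\otimes T$, whose inputs are the $c_i$ that are not high and the $(e,u)$ with $u\in U_v$, and
\item[-] for each $u\in U_v$, an operation $v_u$ in $S_2\otimes T$ with output $(e,u)$, whose inputs are the high $c_i$ with $t_i\geq u$.
\end{itemize}

\emph{Step 2: crossings.} Let $R$ be a dendrex whose root is not high. Factor each vertex with low output in this way, omitting the $v_u$ which are identities. The result is a dendrex $\widehat R$ having $R$ as a face. It consists of a dendrex of $S_1\otimes T$ with dendrices $R_u$ of $S_2\otimes T$ grafted onto its leaves $(e,u)$, where $u$ runs through the sets $U_v$. Say that $R$ \emph{crosses at $u$} if $R_u$ does not lie in $e\otimes T$. A dendrex with high root crosses nowhere, by convention.

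If $R$ crosses nowhere, it lies in $S_1\otimes T$ or $S_2\otimes T$. The converse holds too, since for $v$ in $S_1\otimes T$ the $v_u$ lie in $e\otimes T$ by Lemma \ref{lem:ops}.

\emph{Step 3: faces.} We claim that if a face $R'$ of $R$ crosses at $u'$, then $R$ crosses at some $u\geq u'$. Let $w$ be the vertex of $R'$ with $u'\in U_w$. It is the composite of a subtree of $R$. Let $W$ be the union of the $U_v$, over the vertices $v$ of that subtree with low output. Composing the lower factors, we find an operation in $S_1\otimes T$ with the same output as $w$. Its inputs are the $(e,u)$ with $u\in W$ and the inputs of $w$ that are not high. By disjointness, each $u\in W$ lies above an element of $U_w$. By the covering condition, the $u\in W$ above $u'$ are the inputs of an operation of $\Omega(T)$ with output $u'$. Grafting the corresponding $R_u$ onto this operation gives a dendrex having $R'_{u'}$ as a face. So one of these $R_u$ does not lie in $e\otimes T$.

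\emph{Step 4: the filtration.} Number the edges of $T$ as $u_1,\dots,u_N$, so that $u_i<u_j$ implies $i<j$. By Step 3, the dendrices crossing only at edges among $u_1,\dots,u_k$ form a subobject $Y_k$. By Step 2, $Y_0$ is the domain of our map, while $Y_N=S\otimes T$.

Put $c=(e,u_k)$ and let $R$ lie in $Y_k$ but not in $Y_{k-1}$. Then $c$ is an inner edge of $\widehat R$. So either $c$ is an inner edge of $R$, or it can be inserted as one, in exactly one way. Inserting or contracting $c$ changes neither $\widehat R$ nor the $R_u$, because $U_v$ depends only on the output and the low inputs of $v$. Hence the dendrices of $Y_k$ outside $Y_{k-1}$ come in pairs $(R,\partial_cR)$.

Adjoin these $R$ in order of increasing number of vertices. Every elementary face of $R$ other than $\partial_cR$ contains $c$. It therefore lies in $Y_{k-1}$ or is the first member of an earlier pair. The face $\partial_cR$ is not yet present. Indeed, it is not in $Y_{k-1}$, and if it were a face of an earlier $R'$, counting vertices would give $\partial_cR=\partial_cR'$ and so $R=R'$. Thus each step is a pushout of $\Lambda^c[R]\to R$.
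\end{proof}

\begin{proposition}\label{prop:treetensor}
For forests $F$ and $G$ the map $\chi\colon\omega^*F\odot\omega^*G\to\omega^*(F\otimes G)$ is a weak equivalence. Consequently, so is $A\odot B\to\omega^*(\omega(A)\otimes\omega(B))$ for any two simplices $A$ and $B$ of $N\F$.
\end{proposition}
\begin{proof}
For $F=\omega(A)$ and $G=\omega(B)$ the two statements are equivalent, by Theorem \ref{thm:HM}(ii). By Proposition \ref{prop:adj}, $\omega^*$ preserves homotopy colimits. As functors of $F$, both sides of $\chi$ therefore take finite coproducts to homotopy coproducts and graftings to homotopy pushouts. For the left side this uses that $\odot$ is a Quillen bifunctor, and for the right side it uses Proposition \ref{prop:graft}. The same holds for $G$. So we may assume that each of $F$ and $G$ is $\eta$ or a corolla. If $F=\eta$, the composite of $\chi$ with the weak equivalence $\langle1\rangle\odot\omega^*G\to\omega^*\eta\odot\omega^*G$ is the identity. The case $G=\eta$ is the same.

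Let $A\colon\langle m\rangle\to\langle1\rangle$ and $B\colon\langle n\rangle\to\langle1\rangle$ be everywhere defined. The square $A\odot B$ is the union of two $2$-simplices $U$ and $V$ along the diagonal $W$. The maps from $\omega(W)$ to $\omega(U)$ and $\omega(V)$ are monomorphisms, and
\[
\omega(U)\cup_{\omega(W)}\omega(V)=C_m\otimes C_n.
\]
For $m,n\geq1$ this is the decomposition into two shuffles, which meet in $C_{mn}$. For $m=0$, one of the two trees equals $\omega(W)=C_0$. The other is $C_n$ with a stump on each leaf, which is $C_0\otimes C_n$. The case $n=0$ is symmetric. Both pushouts are homotopy pushouts, so the claim follows from Theorem \ref{thm:HM}(ii) for $U$, $V$ and $W$.
\end{proof}

\section{Dendrification with constants}\label{sec:L}

The functor $\omega_!$ sends the boundary inclusion of the simplex $\langle0\rangle\to\langle0\rangle\to\langle1\rangle$ to the fold map $C_0\cup_\eta C_0\to C_0$. The trouble is that a stump does not record at which level its inputs ran out. We will see that after subdivision the possible choices form a contractible space. This restores both the cofibrations and the tensor products.

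\subsection{Subdivision}\label{sec:sd}

Let $\sd$ be Kan's barycentric subdivision. Thus $\sd\Delta^m$ is the nerve of the poset of nonempty subsets $I\subseteq[m]$, and the last vertex map $\ell\colon\sd X\to X$ is induced by $I\mapsto\max I$. For a preoperad $X$, we regard $\sd X$ as lying over $N\F$ through $\ell$. We mark two kinds of edges:
\begin{itemize}
\item[-] for each simplex of $X$, the images of the inclusions $I\subseteq I'$ with $\max I=\max I'$;
\item[-] for each marked edge of $X$, the image of $\{0\}\subset\{0,1\}$.
\end{itemize}
This defines a functor $\sd\colon\POp\to\POp$ preserving colimits and monomorphisms. It has a right adjoint, and hence so does $L=\omega_!\circ\sd$.

\begin{lemma}\label{lem:sd}
The natural maps $\ell\colon\sd X\to X$ and $\sd(X\odot Y)\to\sd X\odot\sd Y$ are weak equivalences.
\end{lemma}
\begin{proof}
For the first map we may assume, by skeletal induction, that $X$ is a simplex or a marked $1$-simplex. Then $s(i)=\{0,\dots,i\}$ is a section of $\ell$. The inclusions $I\subseteq s\ell(I)$ define a homotopy $(\Delta^1)^\sharp\times\sd X\to\sd X$ over $N\F^\natural$ from the identity to $s\ell$. The second map is induced by the two projections and preserves both kinds of marked edges. Its composite with $\ell\odot\ell$ is $\ell$, so it is a weak equivalence.
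\end{proof}

\subsection{The dendrices of $LX\otimes LY$}

Let $A$ and $B$ be simplices of $N\F$ of dimensions $m$ and $n$, and let $X\subseteq A$ and $Y\subseteq B$ be subcomplexes. Then $\sd X$ is the nerve of the poset $\cI_X$ of those $I\subseteq[m]$ which span a face of $X$. A nonempty chain $\alpha\subseteq\cI_X$ is a simplex of $\sd X$; write $\alpha_0$ for its smallest member. The edges of the forest $\omega(\alpha)$ are the pairs $(I,a)$ with $I\in\alpha$ and $a\in A_{\max I}$, and its leaves are those with $I=\alpha_0$. We have $(I,a)\geq(I',a')$ precisely if $I\subseteq I'$ and $a\mapsto a'$. This relation does not depend on $\alpha$.

The dendroidal set $(LX\otimes LY)^\flat$ is the colimit of the $\omega(\alpha)\otimes\omega(\beta)$, over the poset of pairs of nonempty chains $\alpha\subseteq\cI_X$ and $\beta\subseteq\cI_Y$. The next lemma is the key to Theorem \ref{thm:B}.

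\begin{lemma}\label{lem:flat}
\leavevmode
\begin{itemize}
\item[(i)] This colimit is also a colimit in $\PSh$.
\item[(ii)] The map $LX\otimes LY\to LA\otimes LB$ is a monomorphism. Its image consists of the dendrices whose root has a colour $((I,a),(J,b))$ with $I\in\cI_X$ and $J\in\cI_Y$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix a tree $R$. By thinness, a map $R\to\omega(\alpha)\otimes\omega(\beta)$ is determined by the labelling $x$ of the edges of $R$ by colours $((I,a),(J,b))$. The transition maps of the diagram do not change the labels. For a labelling $x$, let $K_x$ be the poset of pairs $(\alpha,\beta)$ for which $x$ is a dendrex of $\omega(\alpha)\otimes\omega(\beta)$. The colimit in $\PSh$, evaluated at $R$, is $\coprod_xNK_x$. So for (i) we must show that $K_x$ is contractible if it is nonempty.

Assume it is nonempty. The sets $I$ and $J$ occurring in the labels then form chains $\alpha^x$ and $\beta^x$, with smallest members $I_0$ and $J_0$. Let $\alpha\supseteq\alpha^x$ and $\beta\supseteq\beta^x$, and apply Lemma \ref{lem:ops} at each vertex of $R$. The conditions of containment and disjointness do not depend on $(\alpha,\beta)$, so they hold. The covering condition depends only on $i=\max\alpha_0$ and $j=\max\beta_0$. It says that each pair in $A_i\times B_j$ which maps to the label of the output also maps to the label of an input. If it holds for $(i,j)$, it holds for any $i'\leq i$ and $j'\leq j$, because the relevant partial maps factor through $A_i\times B_j$.

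Let $\mathcal U$ be the poset of pairs of nonempty sets $I\subseteq I_0$, $J\subseteq J_0$ such that the covering condition holds for $(\max I,\max J)$ at all vertices. It is nonempty and closed under passing to nonempty subsets, and
\[
K_x=\{(\alpha,\beta)\mid\alpha\supseteq\alpha^x,\ \beta\supseteq\beta^x,\ (\alpha_0,\beta_0)\in\mathcal U\}.
\]
Put $i_0=\min I_0$ and $j_0=\min J_0$. Adding these elements to $I$ and $J$ does not change their maxima. So $\mathcal U$ is contractible, by the zig-zag
\[
(I,J)\subseteq(I\cup\{i_0\},J\cup\{j_0\})\supseteq(\{i_0\},\{j_0\}).
\]
Now consider the order-reversing map $K_x\to\mathcal U$ sending $(\alpha,\beta)$ to $(\alpha_0,\beta_0)$. The preimage of $\mathcal U_{\leq(I,J)}$ is the product of the poset $\{\alpha\supseteq\alpha^x\mid\alpha_0\subseteq I\}$ and its analogue for $\beta$. Write $\alpha|I$ for the set of members of $\alpha$ contained in $I$. The first factor is contractible, by the zig-zag
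\[
\alpha\ \supseteq\ \alpha|I\cup\alpha^x\ \subseteq\ \alpha|I\cup\{I\}\cup\alpha^x\ \supseteq\ \{I\}\cup\alpha^x,
\]
and likewise the second. By Quillen's Theorem A \cite{Qui}, $K_x$ is contractible. This proves (i).

It follows that the $R$-dendrices of $LX\otimes LY$ are exactly the labellings $x$ with $K_x\neq\varnothing$. So the map in (ii) is a monomorphism, and its image satisfies the condition on the root. Conversely, let $x$ be a dendrex of $LA\otimes LB$ satisfying that condition, and choose $(\alpha,\beta)$ witnessing it. The root carries the largest members of $\alpha^x$ and $\beta^x$. Deleting all larger members from $\alpha$ and $\beta$ does not change $\alpha_0$ and $\beta_0$, and gives chains in $\cI_X$ and $\cI_Y$.
\end{proof}

\begin{corollary}\label{cor:pp}
For cofibrations $X\to X'$ and $Y\to Y'$ in $\POp$, the map
\[
(LX\otimes LY')\cup_{LX\otimes LY}(LX'\otimes LY)\longrightarrow LX'\otimes LY'
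\]
is a normal monomorphism. In particular, $L$ preserves cofibrations.
\end{corollary}
\begin{proof}
It suffices to treat generating cofibrations. If one of the two is $(\Delta^1)^\flat\to(\Delta^1)^\sharp$, the map is an isomorphism of underlying dendroidal sets. For boundary inclusions $\partial A\to A$ and $\partial B\to B$, Lemma \ref{lem:flat}(ii) shows that $L\partial A\otimes LB$ and $LA\otimes L\partial B$ are subobjects meeting in $L\partial A\otimes L\partial B$. So the map is a monomorphism. It is normal because its codomain maps to the normal object $\omega(A)\otimes\omega(B)$. For the last statement take $Y=\varnothing$ and $Y'=\langle1\rangle$, so that $LY'=\eta$.
\end{proof}

\subsection{Proof of the equivalence}

The units $\sd X\to\omega^*LX$ and $\sd Y\to\omega^*LY$, followed by $\chi$, give a natural map
\[
\kappa\colon\sd X\odot\sd Y\longrightarrow\omega^*(LX\otimes LY).
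\]

\begin{proposition}\label{prop:kappa}
For all preoperads $X$ and $Y$ the map $\kappa$ is a weak equivalence. So is the corresponding map
\[
\kappa^\flat\colon(\sd X)^\flat\odot(\sd Y)^\flat\longrightarrow\omega^*\bigl((LX)^\flat\otimes(LY)^\flat\bigr).
\]
\end{proposition}
\begin{proof}
We start with $\kappa^\flat$, which does not depend on the markings of $X$ and $Y$. By Proposition \ref{prop:adj}, we must show that
\[
\Map\bigl((LX)^\flat\otimes(LY)^\flat,\delta\cO\bigr)\longrightarrow M\bigl((\sd X)^\flat\odot(\sd Y)^\flat\bigr)
\]
is an equivalence. By Corollary \ref{cor:pp}, skeletal induction applies in each variable. So we may assume that $X$ and $Y$ are simplices. By Lemma \ref{lem:flat}(i), the domain is then the homotopy limit of the spaces $\Map(\omega(\alpha)\otimes\omega(\beta),\delta\cO)$ over the pairs of chains. The codomain is the homotopy limit of the spaces $M(\alpha\odot\beta)$, by Lemma \ref{lem:descent}, since each simplex of $\sd X\times\sd Y$ lies in a smallest $\alpha\times\beta$. The two diagrams are equivalent by Proposition \ref{prop:treetensor}.

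It remains to compare the markings. The marked $1$-corollas of $LX\otimes LY$ are exactly the components of the edges $\kappa(f)$, for $f$ a marked edge of $\sd X\odot\sd Y$. By Lemma \ref{lem:components}, a map $g$ from the codomain of $\kappa^\flat$ to $\cO^\natural$ sends all these corollas to equivalences if and only if $g\kappa^\flat$ sends all these $f$ to inert edges. So $\kappa^\flat$ identifies the components forming $M(\omega^*(LX\otimes LY))$ with those forming $M(\sd X\odot\sd Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For $Y=\langle1\rangle$, the map $\kappa$ is the unit. By Lemma \ref{lem:sd} and Proposition \ref{prop:kappa}, we thus have natural weak equivalences
\begin{equation}\label{eq:unit}
X\longleftarrow\sd X\longrightarrow\omega^*LX.
\end{equation}
By Proposition \ref{prop:marked}, $L$ therefore preserves weak equivalences and induces an equivalence of homotopy categories. It is a left adjoint and preserves cofibrations by Corollary \ref{cor:pp}. So it is a left Quillen equivalence.

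Define $\theta\colon L(X\odot Y)\to LX\otimes LY$ as the adjoint of the clockwise composite in the square
\[
\xymatrix{
\sd(X\odot Y)\ar[r]\ar[d] & \sd X\odot\sd Y\ar[d]^{\kappa}\\
\omega^*L(X\odot Y)\ar[r]^-{\omega^*\theta} & \omega^*(LX\otimes LY).
}
\]
The top and both vertical maps are weak equivalences, so $\omega^*\theta$ is one. Hence $\theta$ is a weak equivalence by Proposition \ref{prop:marked}. Its domain and codomain are cofibrant by Corollary \ref{cor:pp}.
\end{proof}

Taking $X=\Tw D$ in \eqref{eq:unit} gives $\omega^*L\Tw D\simeq\Tw D\simeq\omega^*D$. Hence the derived functors in the triangle of the introduction commute.

\section{Some further properties}\label{sec:further}

We return to unmarked dendroidal sets and prove the two remaining statements of Section \ref{sec:main}. Let $J$ be the nerve of the groupoid with two objects and a unique isomorphism between them.

\subsection{Twisted arrows and tensor products}

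\begin{proof}[Proof of Theorem \ref{thm:C}]
Call a pair $(X,Y)$ \emph{good} if $\mu$ is a weak equivalence. By the square \eqref{eq:mu} and Proposition \ref{prop:adj}, this holds precisely if $\chi$ is a weak equivalence. So (i) is Proposition \ref{prop:treetensor}. In case (ii), property ($*$) allows skeletal induction in each variable, which reduces the statement to (i).

For (iii), let $QD$ be obtained from $(L\Tw D)^\flat$ by attaching a copy of $J$, along $\Delta^1\to J$, to each marked $1$-corolla of $L\Tw D$. It is normal. For $E\in\DOp$, the map $\Map(J,E)\to\Map(\Delta^1,E)$ is the inclusion of the equivalences. Hence
\[
\Map(QD,E)\simeq\Map(L\Tw D,E)\simeq\Map(D,E),
\]
and $QD$ is weakly equivalent to $D$.

For any preoperads $Z$ and $W$, the pair $((LZ)^\flat,(LW)^\flat)$ is good. Indeed, $\kappa^\flat$ is the composite of $\chi$ with the tensor product of the two units, and these units are themselves instances of $\kappa^\flat$.

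Now let $(X,Y)$ be a good pair of normal objects, and let $X'$ be a pushout of $X\leftarrow\coprod\Delta^1\to\coprod J$. The pairs $(\coprod\Delta^1,Y)$ and $(\coprod J,Y)$ are good by (ii). By ($*$), tensoring with $Y$ gives a pushout along a monomorphism. Both sides of $\mu$ for $(X',Y)$ are therefore homotopy pushouts, and $(X',Y)$ is good. Applying this in each variable in turn shows that $(QD,QD')$ is good for all $D$ and $D'$.
\end{proof}

\subsection{Two obstructions}

\begin{proof}[Proof of Proposition \ref{prop:nogo}]
(i). The map $j\colon(\Delta^1)^\flat\to(\Delta^1)^\sharp$ over $\langle1\rangle$ is both a cofibration and an epimorphism in $\POp$. A left Quillen functor to $\dSets$ sends it to a map of presheaves which is both a monomorphism and an epimorphism, hence to an isomorphism. A left Quillen equivalence reflects weak equivalences between cofibrant objects. But $j$ is not a weak equivalence, since there are $\infty$-operads with a non-invertible unary operation.

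(ii). Put $X=C_0\cup_\eta C_0$ and $X'=C_0\cup_\eta J\cup_\eta C_0$. The map $X'\to X$ collapsing $J$ is a weak equivalence. Since $C_0\otimes C_0=C_0$, we have $C_0\otimes X=C_0$, and hence
\[
X\otimes X=C_0\cup_XC_0=C_0,\qquad X'\otimes X=C_0\cup_X(J\otimes X)\cup_XC_0.
\]
All these objects are normal, because only trees with vertices of valence at most one map to them. If $G$ were as in the statement, it would send $X'\otimes X\to X\otimes X$ to a weak equivalence, and so this map would be a weak equivalence.

However, $J\otimes X$ is a cylinder on $X$, so $X'\otimes X$ is the homotopy pushout of $C_0\leftarrow X\to C_0$. Let $E\in\DOp$, let $c$ be a colour of $E$, and let $K$ be the space of constants with output $c$. Over $c$, the map $\Map(C_0,E)\to\Map(X,E)$ is the diagonal $K\to K\times K$. Therefore $\Map(X\otimes X,E)\to\Map(X'\otimes X,E)$ is, over $c$, the inclusion of $K$ into its free loop space. Any space $K$ occurs in this way, and for $K=S^1$ this inclusion is not an equivalence.
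\end{proof}

\end{document}
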